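# A two-point proof of the removable singularity theorem for split special Lagrangian submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson proved that a split special Lagrangian submanifold of a convex tube extends analytically over a compact set of $(n-2)$-dimensional Hausdorff measure zero. Their proof rests on Caffarelli's regularity theory for the Monge–Ampère equation. We give a short proof that uses none of that theory. One linear maximum principle for functions of two points is applied twice. The first application shows that the submanifold is uniformly spacelike, and the second shows that its tangent plane is Lipschitz.

## 1. Introduction

Give $\mathbb R^n_x\times\mathbb R^n_y$ the quadratic form $|x|^2-|y|^2$, and put $z=x+\tau y$ with $\tau^2=1$. An $n$-dimensional $C^1$ submanifold is *split special Lagrangian* if it is spacelike and Lagrangian and $\operatorname{Im}(dz_1\wedge\dots\wedge dz_n)$ vanishes on it. Orientations play no role here.

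Written out, this says that every tangent plane is the graph $y=Ax$ of a symmetric matrix with

$$-I<A<I,\qquad \det(I+A)=\det(I-A). \tag{1}$$

Indeed, $2\operatorname{Im}\det(I+\tau A)=\det(I+A)-\det(I-A)$.

**Theorem** (Harvey–Lawson [HL, Theorem 7.1]). *Let $\Omega\subset\mathbb R^n$ be a convex domain, and let $\Sigma\subset\Omega$ be compact with $\mathcal H^{n-2}(\Sigma)=0$. Let $M$ be a nonempty, closed, connected split special Lagrangian submanifold of $(\Omega\setminus\Sigma)\times\mathbb R^n$. Then the closure of $M$ in $\Omega\times\mathbb R^n$ is the graph of a real analytic map $F=\nabla f:\Omega\to\mathbb R^n$, and $A=D^2f$ satisfies (1) at every point of $\Omega$.*

For $n\le2$ the hypothesis means that $\Sigma$ is empty.

### Previous work

Harvey and Lawson first show that $M$ is a graph. They then show that it is also a graph in null coordinates, with a potential $h$ satisfying $\det D^2h=1$, and they extend $h$ as a convex weak solution. The regularity itself comes from Caffarelli's theorems on strict convexity and interior regularity [C1, C2]. I know of no other published proof of the Theorem.

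One link in this chain has since received new proofs. Interior estimates or regularity for *strictly convex* solutions are treated by Yuan [Y], Shankar–Yuan [SY], Chen–Zhou [CZ] and Hung–Liu–Trudinger [HLT]. To use these results here, one must still construct the weak solution and prove its strict convexity. To pass from a Hessian bound to continuity of the Hessian, one also needs a further theorem, such as Calabi's third-derivative estimate or the Evans–Krylov theorem.

Another possible route is comparison with a smooth solution having the same boundary values, as in the removability theorem of Wang–Zhu [WZ]. Li's solution of the Dirichlet problem for maximal graphs [L] would supply a comparison graph. That existence theorem in turn needs boundary barriers, an interior curvature estimate and $C^{1,\alpha}$ estimates.

### What is new

The statement is that of [HL]; the contribution is the proof. Its core is the pair of estimates

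$$c\,|x-x'|^2\le S(x,x'),\qquad \operatorname{tr}\big(H(x)H(x')^{-1}\big)-n\le K\,S(x,x'),$$

where

$$S(x,x')=|x-x'|^2-|F(x)-F(x')|^2,\qquad H=(I+A)(I-A)^{-1}.$$

Both follow from the same maximum principle. The usual one-point test functions are not known to be bounded near $\Sigma$. In contrast, both sides of the first estimate are bounded from the outset, and the first estimate makes both sides of the second bounded.

The proof needs no weak solutions, no strict convexity theorem and no nonlinear existence theorem. It uses none of the estimates of Pogorelov, Calabi, Evans–Krylov or Caffarelli. Only two textbook facts about elliptic equations are quoted.

* **(A)** A linear uniformly elliptic equation $a^{ij}\psi_{ij}=0$ with smooth coefficients on the closure of a smooth bounded domain has, for any smooth boundary values, a solution that is smooth up to the boundary. The solution obeys the maximum principle [GT, Chapters 3 and 6].
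* **(B)** If $\Phi$ is real analytic and $f\in C^2$ solves $\Phi(D^2f)=0$ with $D\Phi(D^2f)$ positive definite, then $f$ is smooth [GT, Lemma 17.16] and real analytic [M].

Fact (B) applies to (1), with

$$\Phi(A)=\log\det(I+A)-\log\det(I-A),\qquad D\Phi(A)=2(I-A^2)^{-1}>0. \tag{2}$$

It is needed even when $\Sigma$ is empty, and we use it only where $f$ is already known to be $C^2$.

### Sources of ideas

The reduction to a graph in §2 follows [HL], and is reproved here. Two-point maximum principles are a standard method [IL]. Labourie–Toulisse–Wolf [LTW] apply one to the ambient separation in order to prove uniqueness of maximal surfaces, and [HLT] uses multi-point principles for Hessian bounds. With one point fixed, $S$ is the extrinsic distance used in [CY, Y, SY]. Identity (5) below expresses the harmonicity of the Gauss map [RV]. The trace function is modelled on Donaldson's distance between Hermitian metrics [D]. The barriers in §5 are classical harmonic measures.

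## 2. Reduction to a graph

Put $X=\Omega\setminus\Sigma$. It is open and dense in $\Omega$.

**Lemma 1.** *The set $X$ is connected, and $M$ is the graph of $F=\nabla f$ for a real analytic function $f$ on $X$. The map $F$ extends to a $1$-Lipschitz map on $\Omega$.*

*Proof.* Let $P\subset X$ be a finite union of points and segments. We claim that for almost every $q\in\Omega$, all segments from $q$ to $P$ lie in $X$. They lie in $\Omega$ by convexity. If one of them meets $\Sigma$, then $q=p+t(\sigma-p)$ for some $(\sigma,p,t)\in\Sigma\times P\times[1,\infty)$. This product is $\mathcal H^n$-null because $\Sigma$ is $\mathcal H^{n-2}$-null. Its image under a smooth map is therefore null, which proves the claim.

Taking $P$ to be two points shows that $X$ is connected. Taking $P$ to be a closed polygon shows that $X$ is simply connected.

By (1), the projection $\pi:M\to X$ is a local diffeomorphism, and $|\dot y|\le|\dot x|$ along curves in $M$. A lift of a segment of $X$ defined on a half-open interval thus has a limit at the missing endpoint. The limit lies in $M$, since $M$ is closed. Hence every segment in $X$ lifts from any point above its initial point.

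Given a ball in $X$, lift its radii from each point above its centre. This gives disjoint continuous sections that exhaust the preimage of the ball. So $\pi$ is a covering map. As $M$ is connected and $X$ is simply connected, $M$ is the graph of a $C^1$ map $F$ on $X$. Since $DF$ is symmetric, $F=\nabla f$, and $f$ is analytic by (B).

Finally, fix $p\in X$. For almost every $q\in\Omega$ the segment $[p,q]$ lies in $X$, and then $|F(p)-F(q)|\le|p-q|$ by (1). By continuity this holds for all $q\in X$. So $F$ extends as stated. ∎

The closure of $M$ is the graph of the extended map $F$. If $\Sigma$ is empty we are done, so assume from now on that $\Sigma\ne\emptyset$ and $n\ge3$.

## 3. The differentiated equation

On $X$ put

$$A=D^2f,\qquad g=I-A^2,\qquad L=g^{ij}\partial_i\partial_j,\qquad H=(I+A)(I-A)^{-1}.$$

Upper indices denote entries of the inverse matrix, and repeated coordinate indices are summed. The matrices $g$ and $H$ are symmetric and positive definite, and $\det H=1$. If $(e_i)$ is a $g(x)$-orthonormal basis of $\mathbb R^n$, then $L\varphi(x)=\sum_iD^2\varphi(x)(e_i,e_i)$.

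Differentiating $\Phi(D^2f)=0$ and using (2) gives

$$LF=0. \tag{3}$$

Next let $w=\det(I+A)=\det(I-A)$, and let

$$Q=\operatorname{cof}(I+A)+\operatorname{cof}(I-A)=2w\,g^{-1}.$$

The cofactor matrix of a Jacobian matrix is divergence free, and the eigenvalues of $I\pm A$ lie in $(0,2)$. Hence

$$\operatorname{div}(Q\nabla\varphi)=2w\,L\varphi,\qquad 0<Q\le2^nI. \tag{4}$$

The upper bound holds however badly $g$ may degenerate near $\Sigma$.

**Lemma 2.** *At each point of $X$, for every $g$-orthonormal basis $(e_i)$,*

$$LH=\sum_i(\partial_{e_i}H)\,H^{-1}\,(\partial_{e_i}H). \tag{5}$$

*The same identity holds with $H^{-1}$ in place of $H$.*

*Proof.* Use $u=x-F(x)$ as local coordinates, and write commas for $u$-derivatives. We have $Lu=0$ by (3), and $(I-A)g^{-1}(I-A)=H^{-1}$. The chain rule therefore gives

$$L\varphi=H^{ab}\varphi_{,ab},\qquad \sum_i\partial_{e_i}\varphi\;\partial_{e_i}\psi=H^{ab}\varphi_{,a}\psi_{,b}.$$

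The symmetric matrix $H$ is the Jacobian of $x+F(x)$ with respect to $u$. Thus $H_{ab,c}$ and $H_{ab,cd}$ are symmetric in all their indices. Differentiating $\log\det H=0$ twice gives

$$H^{ab}H_{ab,cd}=H^{ab}H^{pq}H_{ap,c}H_{bq,d}.$$

Permuting indices, this becomes $H^{ab}H_{cd,ab}=H^{ab}\,(H_{,a}H^{-1}H_{,b})_{cd}$, which is (5).

Replacing $f$ by $-f$ preserves (1), $g$ and $L$, and replaces $H$ by $H^{-1}$. ∎

## 4. Three functions of two points

For each pair $(x,x')\in X\times X$, choose a basis of $\mathbb R^n$ that is orthogonal for both $g(x)$ and $g(x')$. Normalizing it in the two ways gives a $g(x)$-orthonormal basis $(e_i)$ and a $g(x')$-orthonormal basis $(e_i')$, where *$e_i'$ is a positive multiple of $e_i$*. For $Z\in C^2(X\times X)$ define

$$\mathcal LZ(x,x')=\sum_i\frac{d^2}{dt^2}\Big|_{t=0}Z(x+te_i,\;x'+te_i').$$

The operator $\mathcal L$ is linear, and $\mathcal LZ\le0$ at a local maximum of $Z$. On functions of $x$ alone, or of $x'$ alone, it acts as $L$. These properties are pointwise, so the bases need not depend continuously on $(x,x')$.

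Put

$$S=|x-x'|^2-|F(x)-F(x')|^2,\qquad E=\operatorname{tr}\big(H(x)H(x')^{-1}\big)-n.$$

For matrices, $|\cdot|$ denotes the Hilbert–Schmidt norm.

**Lemma 3.** *On $X\times X$,*

$$\mathcal L|x-x'|^2\ge0,\qquad \mathcal LS\le0,\qquad \mathcal LE\ge0.$$

*Proof.* First, $\mathcal L|x-x'|^2=2\sum_i|e_i-e_i'|^2\ge0$.

Write $A=A(x)$ and $A'=A(x')$. By (3),

$$\mathcal LS=2\sum_i\big(|e_i-e_i'|^2-|Ae_i-A'e_i'|^2\big).$$

The normalizations say that $|e_i|^2=1+|Ae_i|^2$ and $|e_i'|^2=1+|A'e_i'|^2$. The vectors $e_i$ and $e_i'$ point in the same direction, and $s\mapsto\sqrt{1+s^2}$ is $1$-Lipschitz. Therefore

$$|e_i-e_i'|=\Big|\sqrt{1+|Ae_i|^2}-\sqrt{1+|A'e_i'|^2}\Big|\le|Ae_i-A'e_i'|,$$

and $\mathcal LS\le0$.

Finally, write $H=H(x)$ and $G=H(x')^{-1}$. Let $H_i=\partial_{e_i}H(x)$ and $G_i=\partial_{e_i'}(H^{-1})(x')$. By Lemma 2,

$$\begin{aligned}
\mathcal LE&=\sum_i\operatorname{tr}\big(H_iH^{-1}H_iG+2H_iG_i+HG_iG^{-1}G_i\big)\\
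&=\sum_i\big|H^{-1/2}H_iG^{1/2}+H^{1/2}G_iG^{-1/2}\big|^2\ \ge\ 0.\qquad∎
\end{aligned}$$

## 5. A maximum principle that ignores $\Sigma$

Fix an open set $D$ with smooth boundary such that $\Sigma\subset D\Subset\Omega$, and put $Y=\overline D\setminus\Sigma$. Call $(x,x')\in Y\times Y$ a *boundary pair* if $x\in\partial D$ or $x'\in\partial D$.

**Lemma 4.** *Let $Z\in C^2(X\times X)$ satisfy $\mathcal LZ\ge0$. If $Z$ is bounded above on $Y\times Y$ and $Z\le0$ at boundary pairs, then $Z\le0$ on $Y\times Y$.*

*Proof.* We first construct barriers. For each $k\ge1$, cover $\Sigma$ by finitely many open balls $B(a_j,r_j)$ with $B(a_j,2r_j)\Subset D$ and $\sum_jr_j^{n-2}<1/k$. Let

$$\chi_k(x)=\max_j\,\min\big\{1,\ (2-|x-a_j|/r_j)_+\big\}.$$

This Lipschitz function equals $1$ near $\Sigma$, has compact support in $D$, and satisfies $\int|\nabla\chi_k|^2\le C(n)/k$.

Choose an open set $U_k\supset\Sigma$ with smooth boundary on which $\chi_k=1$, and put $D_k=D\setminus\overline{U_k}$. Then $\overline{D_k}$ is a compact subset of $X$. By (A) we can solve

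$$L\psi_k=0\ \text{ in }D_k,\qquad \psi_k=0\ \text{ on }\partial D,\qquad \psi_k=1\ \text{ on }\partial U_k.$$

Extend $\psi_k$ by $0$ outside $D$ and by $1$ on $U_k$. It is Lipschitz, and $0\le\psi_k\le1$. It agrees with $\chi_k$ on $\partial D_k$, so (4) and Dirichlet's principle give

$$\int_{D_k}Q\nabla\psi_k\cdot\nabla\psi_k\le\int_{D_k}Q\nabla\chi_k\cdot\nabla\chi_k\le\frac{2^nC(n)}{k}.$$

Since $Q$ is uniformly positive on compact subsets of $X$, we get $\nabla\psi_k\to0$ in $L^2_{\rm loc}(X)$. The set $X$ is connected, and every $\psi_k$ vanishes on its nonempty open subset $\Omega\setminus\overline D$. By Poincaré's inequality, $\psi_k\to0$ in $L^2_{\rm loc}(X)$. After passing to a subsequence, $\psi_k\to0$ almost everywhere.

Now let $m\ge0$ be an upper bound for $Z$ on $Y\times Y$, and put

$$W_k(x,x')=Z(x,x')-m\psi_k(x)-m\psi_k(x').$$

At every point of $(Y\times Y)\setminus(D_k\times D_k)$ we have $W_k\le0$, because either the point is a boundary pair or one of the two barriers equals $1$. In particular $W_k\le0$ on the boundary of $D_k\times D_k$.

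For $\varepsilon>0$ we have $\mathcal L(W_k+\varepsilon|x|^2)>0$ in $D_k\times D_k$. So $W_k+\varepsilon|x|^2$ attains its maximum over $\overline{D_k}\times\overline{D_k}$ on the boundary. Letting $\varepsilon\to0$ gives $W_k\le0$ on all of $Y\times Y$.

Letting $k\to\infty$ gives $Z\le0$ almost everywhere on $Y\times Y$, and hence everywhere by continuity. ∎

## 6. Proof of the Theorem

Choose $0<\delta<\operatorname{diam}D$ so that the closed $\delta$-neighbourhood $N$ of $\partial D$ lies in $X$. Since $N$ is compact, the operator norm of $A$ on $N$ is at most some $\theta\in(0,1)$.

**Step 1: $M$ is uniformly spacelike over $Y$.** Let $x\in\partial D$ and $x'\in\overline D$. The segment $[x,x']$ lies in $\Omega$, where $F$ is $1$-Lipschitz. Its initial fraction $\kappa=\delta/\operatorname{diam}D$ lies in $N$. Hence

$$|F(x)-F(x')|\le(\kappa\theta+1-\kappa)\,|x-x'|.$$

So there is a constant $c\in(0,1)$ such that

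$$c\,|x-x'|^2\le S(x,x') \tag{6}$$

at all boundary pairs.

The function $Z=c|x-x'|^2-S$ is bounded on $Y\times Y$, and $\mathcal LZ\ge0$ by Lemma 3. By Lemma 4, inequality (6) holds on all of $Y\times Y$. Letting $x'\to x$ along lines gives

$$A^2\le(1-c)I \tag{7}$$

on $D\setminus\Sigma$, and hence on $Y$ by continuity. In particular, $H$ and $H^{-1}$ are bounded on $Y$.

**Step 2: $A$ is Lipschitz on $Y$.** For $x,x'\in Y$, let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $H(x')^{-1/2}H(x)H(x')^{-1/2}$. Their product is $1$, and by Step 1 they lie in a fixed compact subset of $(0,\infty)$. Thus

$$E=\sum_j(\lambda_j-1-\log\lambda_j)\ \asymp\ \sum_j(\lambda_j-1)^2\ \asymp\ |H(x)-H(x')|^2, \tag{8}$$

where $\asymp$ means comparability with constants independent of $x,x'\in Y$. The last comparison holds because the numbers $\lambda_j-1$ are the eigenvalues of $H(x')^{-1/2}\big(H(x)-H(x')\big)H(x')^{-1/2}$.

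At boundary pairs we have $|H(x)-H(x')|\le C|x-x'|$ for some constant $C$. When $|x-x'|\le\delta$, this holds because $[x,x']\subset N$ and $H$ is smooth near $N$. When $|x-x'|>\delta$, it holds because $H$ is bounded on $Y$. By (6) and (8), there is therefore a constant $K>0$ with $E\le KS$ at all boundary pairs.

The function $Z=E-KS$ is bounded on $Y\times Y$, and $\mathcal LZ\ge0$ by Lemma 3. By Lemma 4,

$$E\le KS\le K|x-x'|^2\qquad\text{on }Y\times Y.$$

By (8), $H$ is Lipschitz on $Y$. So is $A=I-2(H+I)^{-1}$.

**Step 3: conclusion.** By Step 2, $A$ extends continuously across $\Sigma$. The extension is symmetric and satisfies $\det(I+A)=\det(I-A)$. By (7), it also satisfies $-I<A<I$.

The Lipschitz map $F$ has the continuous matrix field $A$ as its derivative almost everywhere. Hence $F\in C^1(\Omega)$ and $DF=A$ everywhere. Since $A$ is symmetric and $\Omega$ is convex, $F=\nabla f$ for some $f\in C^2(\Omega)$, and $D^2f$ satisfies (1) throughout $\Omega$. By (B), $f$ is real analytic. ∎

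## References

[C1] L. A. Caffarelli, *A localization property of viscosity solutions to the Monge–Ampère equation and their strict convexity*, Ann. of Math. 131 (1990), 129–134.

[C2] L. A. Caffarelli, *Interior $W^{2,p}$ estimates for solutions of the Monge–Ampère equation*, Ann. of Math. 131 (1990), 135–150.

[CY] S.-Y. Cheng and S.-T. Yau, *Maximal space-like hypersurfaces in the Lorentz–Minkowski spaces*, Ann. of Math. 104 (1976), 407–419.

[CZ] R. Chen and X. Zhou, *New approach for interior regularity of Monge–Ampère equations*, arXiv:2409.15870.

[D] S. K. Donaldson, *Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. 50 (1985), 1–26.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HL] F. R. Harvey and H. B. Lawson, Jr., *Split special Lagrangian geometry*, arXiv:1007.0450.

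[HLT] J.-Y. Hung, J. Liu and N. Trudinger, *A new approach to interior estimates for fully nonlinear elliptic equations*, arXiv:2610.15457.

[IL] H. Ishii and P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.

[L] Y. Li, *Dirichlet problem for maximal graphs of higher codimension*, arXiv:1807.11795.

[LTW] F. Labourie, J. Toulisse and M. Wolf, *Plateau problems for maximal surfaces in pseudo-hyperbolic spaces*, arXiv:2006.12190.

[M] C. B. Morrey, Jr., *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I*, Amer. J. Math. 80 (1958), 198–218.

[RV] E. A. Ruh and J. Vilms, *The tension field of the Gauss map*, Trans. Amer. Math. Soc. 149 (1970), 569–573.

[SY] R. Shankar and Y. Yuan, *Regularity for the Monge–Ampère equation by doubling*, arXiv:2311.17291.

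[WZ] L. Wang and N. Zhu, *Removable singular sets of fully nonlinear elliptic equations*, Electron. J. Differential Equations 1999, No. 4, 1–5.

[Y] Y. Yuan, *A monotonicity approach to Pogorelov's Hessian estimates for Monge–Ampère equation*, Math. Eng. 5 (2023).
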